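# Straight lines and the Maksimau–Stroppel isomorphism theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maksimau and Stroppel proved that, after completion, the higher level affine Schur algebra is isomorphic to the higher level quiver Schur algebra, and the higher level affine Hecke algebra to Webster's tensor product algebra. We give a short proof of both statements over any field. The main difficulty is to show that the Schur algebra is generated by polynomials, splits, merges and red crossings. We deduce this from the triangle inequality in $\mathbb R^d$. The isomorphisms follow because the generators on the two sides differ by units.

## 1. Introduction

Fix a field $\mathbf k$, an element $q\in\mathbf k\setminus\{0,1\}$, integers $d,\ell\ge0$, and tuples $\mathbf Q\in(\mathbf k^*)^\ell$ and $\mathbf a\in(\mathbf k^*)^d$. Let $H$ and $S$ be the affine Hecke and Schur algebras of rank $d$ and level $\ell$. Let $R$ and $A$ be the tensor product algebra [We1] and the quiver Schur algebra [SW] with black labels $\mathbf a$ and red labels $\mathbf Q$, for the quiver with vertex set $\mathbf k^*$ and arrows $b\to qb$. The definitions are recalled in §2 and §7.

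**Theorem** (Maksimau–Stroppel [MaS, §§2.4, 4.2]). *There are isomorphisms of completed algebras*
$$\text{(a)}\quad \widehat S\cong\widehat A,\qquad\qquad\text{(b)}\quad\widehat H\cong\widehat R .$$

### Previous proofs

The theorem extends the isomorphism of Brundan–Kleshchev [BK] and Rouquier [Ro]. Miemietz and Stroppel [MiS] proved (a) for $\ell=0$. Webster [We2] independently proved a form of (b), and treated Schur algebras up to Morita equivalence using weighted KLR algebras.

The only proof of (a) for all $\ell$ that I know is the one in [MaS]. It has four main steps:

1. A polynomial representation is embedded in the defining representation of $S$, using identities in the Hecke algebra [MaS, §§3.4, 3.5, 3.8].
2. A basis of $S$ is constructed from a bimodule basis indexed by double cosets and dominant monomials [MaS, §3.9].
3. The thick black crossings in this basis are rewritten using splits, merges and polynomials, by appeal to [MiS, Prop. 6.19].
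4. The completed representations and the merges are compared, by appeal to [MiS, §§5, 9].

More recently, Shen, Song and Wang [SSW] gave a presentation and a diagram basis of $S$ using web relations. Lai and Minets [LM] realized a large class of level zero Schur algebras in twisted convolution algebras, and obtained bases and double centralizer theorems.

### What is new

The contribution of this paper is the proof. Its core is §5, which replaces steps 2 and 3 by the following argument.

A point of $\mathbb R^d$ describes a configuration of black strands, and a line segment describes a product of splits, merges and red crossings. The matrix entries of this product are sums over broken lines of the same length as the segment. By the triangle inequality, only the unbroken lines contribute to the leading term. The leading terms obtained in this way exhaust those that can occur in $S$.

Step 1 becomes a short piece of Galois theory, and step 4 becomes a comparison of three linear factors. No basis or presentation of $S$ or $A$ is needed. Nor do we use thick black crossings, web relations, double coset representatives, or any result of [MaS] or [MiS].

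Several ideas are borrowed. Comparing polynomial representations is the method of [Ro, We2, MiS]. Triangular families of split and merge diagrams appear in [SW], equivariant matrices in [LM], and straight-line diagrams in [We3]. Folded paths are familiar from [Li], and conditions on the coefficients of Hecke operators from [GKV]. The formula for $m_\lambda$ in Lemma 2 is classical [Mac2], but we prove it.

### Notation and standard facts

Let $W=\mathfrak S_d$, with simple reflections $s_i$ and length function $l$. It acts on variables by $w(x_i)=x_{w(i)}$ and on tuples by $(wv)_i=v_{w^{-1}(i)}$. Put
$$P=\mathbf k[x_1^{\pm1},\dots,x_d^{\pm1}],\qquad Z=P^W,\qquad F=\operatorname{Frac}P,\qquad K=F^W .$$
Functions act by multiplication, so $w\,g$ denotes the operator $f\mapsto w(gf)$. We write $[X]=1$ if the statement $X$ holds, and $[X]=0$ otherwise.

We use the following textbook facts.

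* **(F1)** For a subgroup $G\le W$, the maps $w|_{F^G}$ with $w\in W/G$ form an $F$-basis of $\operatorname{Hom}_K(F^G,F)$. The trace $\sum_{w\in G}w\colon F\to F^G$ is onto.
* **(F2)** In a symmetric group, any two reduced words for an element are related by braid moves. Braid moves turn a non-reduced word into one with two equal adjacent letters. A proper subword of a reduced word represents a smaller element in the Bruhat order [BB, Thms. 2.2.2, 3.3.1].
* **(F3)** On $(\mathfrak S_m\times\mathfrak S_n)$-invariant functions, the operator
$$f\mapsto\sum_{w\in\mathfrak S_{m+n}/(\mathfrak S_m\times\mathfrak S_n)}w\Big(f\prod_{i\le m<j}(y_i-y_j)^{-1}\Big)$$
is the Demazure operator $D_{m,n}$ of the permutation exchanging the two blocks (see [Mac1, Ch. II]). In particular, it preserves polynomials and Laurent polynomials.
* **(F4)** An adic completion of a noetherian commutative ring is flat, and finite modules are completed by tensoring with it. This base change therefore commutes with kernels, images, and Hom between finite modules over a module-finite algebra.

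We also use the classical polynomial representations of the ordinary affine Hecke algebra and, for (b) only, of the ordinary KLR algebra. They are stated in §3 and §7.

## 2. The algebras

### Types

A *type* $\lambda$ is a word consisting of $\ell$ *bars* (red strands) and of positive integers with sum $d$ (black strands). These are the $(\ell+1)$-compositions of [MaS].

The integers cut $\{1,\dots,d\}$ into consecutive *blocks*. Let $W_\lambda$ be the corresponding Young subgroup, with longest element $w_\lambda$. Write $B^\lambda=B^{W_\lambda}$ for any ring $B$ on which $W$ acts. Let $n_t(\lambda)$ be the sum of the integers to the left of the $t$-th bar.

A type is *thin* if all its integers equal $1$. We write $\lambda^\circ$ for the thin type with the same numbers $n_t$ as $\lambda$.

### The Hecke and Schur algebras

The algebra $H$ is generated by orthogonal idempotents $e(c)$, indexed by the thin types and summing to $1$, by the algebra $P$, which commutes with them, and by $T_1,\dots,T_{d+\ell-1}$. We impose
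$$T_re(c)=e(s_rc)T_r,\qquad T_rT_{r'}=T_{r'}T_r\quad(|r-r'|>1),$$
together with the following relations, each multiplied on the right by $e(c)$. Here $f\in P$.

* **(H1)** If the letters $r,r+1$ of $c$ are bars, then $T_r=0$.
* **(H2)** If they are the $i$-th and $(i+1)$-th black letters, then $(T_r+1)(T_r-q)=0$ and
$$T_rf-s_i(f)T_r=(1-q)x_{i+1}\frac{f-s_i(f)}{x_i-x_{i+1}} .$$
* **(H3)** If they are the $i$-th black letter and the $t$-th bar, in either order, then $T_rf=fT_r$ and $T_r^2=x_i-Q_t$.
* **(H4)** The difference $T_rT_{r+1}T_r-T_{r+1}T_rT_{r+1}$ equals $(1-q)x_{i+1}$ if the letters $r,r+1,r+2$ are the $i$-th black letter, a bar, and the next black letter. Otherwise it is $0$.

These are the relations of [MaS, §1.2], with $x_i$ the dot on the $i$-th black strand.

For $w\in W_\lambda$, let $T_w\in e(\lambda^\circ)He(\lambda^\circ)$ be the product of black crossings along a reduced word for $w$. Define
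$$m_\lambda=\sum_{w\in W_\lambda}(-q)^{l(w_\lambda)-l(w)}T_w,\qquad S=\operatorname{End}_H\Big(\bigoplus_\lambda m_\lambda H\Big).$$
The relations show that $Z$ is central in $H$. Let $\mathfrak m\subset Z$ be the ideal of functions vanishing at $\mathbf a$. Then $\widehat H$ is the $\mathfrak m$-adic completion of $H$, and $\widehat S=\operatorname{End}_{\widehat H}(\bigoplus_\lambda m_\lambda\widehat H)$.

### Algebras of splits and merges

Let $B$ be a commutative $\mathbf k$-algebra with a $W$-action. Take invertible elements $\zeta_{ij}$ $(i\ne j)$ of its total ring of fractions, and elements $\rho_{it}\in B$, such that $w(\zeta_{ij})=\zeta_{w(i)w(j)}$ and $w(\rho_{it})=\rho_{w(i)t}$. The *elementary operators* on $\bigoplus_\lambda B^\lambda$ are the following maps between summands, extended by zero.

* **Multiplications.** Each element of $B^\lambda$ acts on $B^\lambda$.
* **Splits and merges.** Suppose $\kappa$ is obtained from $\lambda$ by cutting one block into $I$ followed by $J$. The split $B^\lambda\to B^\kappa$ is the inclusion. The merge $B^\kappa\to B^\lambda$ is
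$$f\mapsto\sum_{w\in W_\lambda/W_\kappa}w\Big(f\prod_{i\in I,\,j\in J}\zeta_{ij}\Big).$$
* **Red crossings.** Suppose $\mu$ is obtained from $\lambda$ by moving a block $I$ across an adjacent bar, the $t$-th. The crossing $B^\lambda\to B^\mu$ is the identity if the block moves left. It is multiplication by $\prod_{i\in I}\rho_{it}$ if the block moves right.

In all our examples the merges take values in $B$, by (F3). Let $C(B,\zeta,\rho)$ be the algebra generated by the elementary operators.

Let $\zeta_\lambda$ be the product of the $\zeta_{ij}$ over all pairs $i<j$ in a common block of $\lambda$. Summing over cosets in stages shows that any composite of merges from $\kappa$ to $\lambda$ is
$$f\mapsto\sum_{w\in W_\lambda/W_\kappa}w\big(f\,\zeta_\lambda/\zeta_\kappa\big).\tag{1}$$

On the Hecke side we take $B=P$ and
$$\zeta_{ij}=\frac{x_j-qx_i}{x_i-x_j},\qquad\rho_{it}=x_i-Q_t .$$
From now on the unprimed symbols $\zeta,\rho$ have this meaning.

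### The quiver Schur algebra

Let $P'=\bigoplus_{\mathbf b\in W\mathbf a}\mathbf k[y_1,\dots,y_d]\,e_{\mathbf b}$, where the $e_{\mathbf b}$ are orthogonal idempotents and $w(e_{\mathbf b})=e_{w\mathbf b}$. Put
$$\zeta'_{ij}=\sum_{\mathbf b}(y_i-y_j)^{[b_j=qb_i]-[b_j=b_i]}\,e_{\mathbf b},\qquad\rho'_{it}=\sum_{\mathbf b}y_i^{[b_i=Q_t]}\,e_{\mathbf b}.$$
The quiver Schur algebra is $A=C(P',\zeta',\rho')$.

This is the definition of [MaS, §4.1], where it is written component by component. Indeed, if $W_{\lambda,\mathbf b}$ is the stabilizer of $\mathbf b$ in $W_\lambda$, then taking components gives
$$(P')^\lambda=\bigoplus_{\mathbf b\in W_\lambda\backslash W\mathbf a}\mathbf k[y]^{W_{\lambda,\mathbf b}} .$$
The projections onto these summands are multiplications. So $A$ is also generated by the matrix blocks of the elementary operators, and these are the generators listed in [MaS].

Only the merge needs comment. If $f$ is supported on $W_\kappa\mathbf b$, the cosets contributing to the $\mathbf b$-component of its merge are those in $W_{\lambda,\mathbf b}/W_{\kappa,\mathbf b}$. By (F3), this block of the merge multiplies by $\prod(y_i-y_j)$, taken over $i\in I$ and $j\in J$ with $b_j=qb_i$. It then applies one operator $D_{m,n}$ for each label, as in [MaS].

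Let $Z'=(P')^W$, and let $\mathfrak m'$ be its ideal spanned by the homogeneous elements of positive degree. The ring $Z'$ is central in $A$, and $\widehat A$ is the $\mathfrak m'$-adic completion. Equivalently, one completes along the ideals generated by the homogeneous polynomials of degree at least $N$, for $N\ge1$. The two filtrations are cofinal because each $(P')^\lambda$ is a finite graded $Z'$-module.

## 3. Leading terms in the Hecke algebra

Consider the Demazure–Lusztig operators on $F$:
$$\tau_i=q+(1+s_i)\,\zeta_{i,i+1}=-1+\zeta_{i+1,i}\,(s_i-1).\tag{2}$$
The two expressions agree because $\zeta_{i,i+1}+\zeta_{i+1,i}=-1-q$. These operators preserve $P$ and satisfy (H2) and the braid relations. This is the classical polynomial representation of the affine Hecke algebra, induced from the sign character (see [Lu, §3]).

Let $H$ act on $\bigoplus_cFe(c)$ as follows. The $e(c)$ are the projections, and $P$ acts by multiplication. The map $T_r\colon Fe(c)\to Fe(s_rc)$ depends on the letters $r,r+1$ of $c$:

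| letters | $i$-th black, next black | $i$-th black, $t$-th bar | bar, black | bar, bar |
|---|---|---|---|---|
| operator | $\tau_i$ | $\rho_{it}$ | $1$ | $0$ |

Only (H4) in the presence of bars needs checking. If two of the three letters are bars, both products vanish. With exactly one bar, in the first, last or middle position, the difference in (H4) acts respectively as
$$\tau_i-\tau_i=0,\qquad \rho_{it}\rho_{i+1,t}\,\tau_i-\tau_i\,\rho_{it}\rho_{i+1,t}=0,\qquad\tau_i\,\rho_{it}-\rho_{i+1,t}\,\tau_i=(1-q)x_{i+1}.$$
The last two equalities follow from (H2).

By (F1), an element $h\in e(c')He(c)$ acts as $\sum_{w\in W}w\,h_w$ for unique $h_w\in F$. Its *support* is $\{w:h_w\neq0\}$.

**Lemma 1.** *This representation is faithful, and $H$ is a finite $Z$-module. If $w$ is Bruhat-maximal in the support of $h\in e(c')He(c)$, then $h_w\in L_wP$, where*
$$L_w=\prod_{\substack{i<j\\ w(i)>w(j)}}\zeta_{ij}\ \prod_{\substack{i,t:\ i\le n_t(c)\\ w(i)>n_t(c')}}\rho_{it}.$$

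*Proof.* Consider a product of generators, modulo products with fewer letters $T_r$. The relations let us move $P$ to the right and apply braid moves, and they kill $T_r^2$. By (F2) and induction, $He(c)$ is spanned as a right $P$-module by one reduced product for each $\pi\in\mathfrak S_{d+\ell}$.

This product vanishes if $\pi$ changes the order of two bars. Otherwise $\pi$ is determined by $c'=\pi c$ and by the permutation $w\in W$ that it induces on the black letters. Writing $T_w$ for the product, we get $e(c')He(c)=\sum_wT_wP$. This proves finiteness.

In a reduced product any two strands cross at most once, so the black crossings spell a reduced word for $w$. Expand each of them as $\tau_i=s_i\,\zeta_{i,i+1}+(\text{a function})$, and move all functions to the right. In the top term, each crossing contributes its factor $\zeta$, $\rho$ or $1$, indexed by the starting positions of its strands. By (F2),
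$$T_w\in w\,L_w+\sum_{w'<w}w'F.\tag{3}$$
Now let $h=\sum_wT_wp_w$ with $p_w\in P$. Since $L_w\ne0$, formula (3) shows that the support of $h$ and the set $\{w:p_w\neq0\}$ have the same maximal elements, and that $h_w=L_wp_w$ for these. The remaining claims follow. ∎

We now identify $e(c')He(c)$ with a subspace of $\operatorname{End}_K(F)$.

## 4. The Schur algebra acts on partially symmetric functions

The elementary operators extend $K$-linearly to $\bigoplus_\lambda F^\lambda$, by the same formulas. Since $P^\lambda$ spans $F^\lambda$ over $K$, this does not change the algebra $C=C(P,\zeta,\rho)$ that they generate.

By (1), the full merge from $\lambda^\circ$ to $\lambda$ is
$$M_\lambda=\sum_{w\in W_\lambda}w\,\zeta_\lambda\colon\ F\to F^\lambda .$$
It is onto by (F1).

**Lemma 2.** *If $h\in\operatorname{End}_K(F)$ satisfies $h(\tau_i+1)=0$ for all $s_i\in W_\lambda$, then $h=\phi M_\lambda$ for a unique $K$-linear map $\phi\colon F^\lambda\to F$. Moreover, $m_\lambda$ acts as $M_\lambda$.*

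*Proof.* Write $h=g\,\zeta_\lambda$ with $g=\sum_wg_w\,w$ and $g_w\in F$. For $s_i\in W_\lambda$, the nonzero function $\eta=\zeta_\lambda\zeta_{i+1,i}$ is $s_i$-invariant. By (2),
$$0=h(\tau_i+1)=g\,\eta\,(s_i-1)=g\,(s_i-1)\,\eta .$$
So $g_w$ is constant on each coset $wW_\lambda$, and $\phi=\sum_{w\in W/W_\lambda}g_w\,w$ works. It is unique because $M_\lambda$ is onto.

Pairing $w$ with $ws_i$ shows that $m_\lambda$ is a left multiple of $\tau_i-q$, so the first part applies to $m_\lambda$. Its support lies in $W_\lambda$, so $m_\lambda=g_1M_\lambda$ with $g_1\in F$. By (3), its top term is $w_\lambda\,\zeta_\lambda$. Hence $g_1=1$. ∎

**Proposition 3.** *There are identifications, compatible with composition,*
$$\operatorname{Hom}_H(m_\lambda H,m_\mu H)=\{\phi\in\operatorname{Hom}_K(F^\lambda,F^\mu):\ \phi\,m_\lambda\in m_\mu He(\lambda^\circ)\}.$$
*Under them, $C\subseteq S$.*

*Proof.* The elements of $m_\lambda H$ are operators with image in $F^\lambda e(\lambda^\circ)$. Composing them with a map $\phi$ from the right-hand side gives an $H$-linear map $m_\lambda H\to m_\mu H$.

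Conversely, let $\Phi\colon m_\lambda H\to m_\mu H$ be $H$-linear. Then $h=\Phi(m_\lambda)$ lies in $m_\mu He(\lambda^\circ)$ and satisfies the hypothesis of Lemma 2, because $m_\lambda$ does. So $h=\phi\,m_\lambda$ for a unique $\phi$. Its image is that of $h$, which lies in $F^\mu$. By $H$-linearity, $\Phi$ is composition with $\phi$.

It remains to check the condition on $\phi$ for each elementary operator from $\lambda$ to $\mu$.

* A multiplication or a red crossing multiplies by a $W_\lambda$-invariant function $g$, and $W_\lambda=W_\mu$. Thus $gM_\lambda=M_\mu g$. Also $g\in e(\mu^\circ)He(\lambda^\circ)$, being a polynomial or a product of thin red crossings.
* A merge satisfies $\phi M_\lambda=M_\mu$, by (1).
* For a split, $m_\lambda=m_\mu\sum_z(-q)^{l(w_\lambda)-l(w_\mu)-l(z)}T_z$, where $z$ runs over the shortest representatives of $W_\mu\backslash W_\lambda$. ∎

## 5. Straight lines

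We now prove that $S=C$.

### Points and matrices

Given $v\in\mathbb R^d$, mark $v_1,\dots,v_d$ on the real line and place bars at $1,\dots,\ell$. A coordinate equal to $t$ counts as lying to the right of the $t$-th bar. Reading the multiplicities of the marked points and the bars from left to right gives the *type of $v$*. It depends only on the orbit $Wv$, and every type occurs.

Call $v$ *sorted* if $v_1\le\dots\le v_d$. A sorted point $v$ of type $\lambda$ has stabilizer $W_v=W_\lambda$, and $v_i<t$ holds exactly when $i\le n_t(\lambda)$.

For $f\in F^\lambda$ and $v$ of type $\lambda$, put $f_v=w(f)$, where $w^{-1}v$ is sorted. Let $\phi\colon F^\lambda\to F^\mu$ be $K$-linear, and let $O$ and $O'$ be any orbits of types $\lambda$ and $\mu$. By (F1), $\phi$ has a unique *matrix* on $O'\times O$, with entries in $F$, such that
$$(\phi f)_u=\sum_{v\in O}\phi(u,v)\,f_v\qquad(u\in O').$$
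Uniqueness gives $\phi(wu,wv)=w(\phi(u,v))$. It also shows that composition is matrix multiplication, using any orbit of the intermediate type.

Define
$$E(u,v)=\prod_{\substack{i,j:\ v_i<v_j\\ u_i\ge u_j}}\zeta_{ij}\ \prod_{i,t:\ v_i<t\le u_i}\rho_{it}.$$
Then $E(wu,wv)=w(E(u,v))$. The product has one factor for each inequality $z_i<z_j$ or $z_i<t$ that holds at $z=v$ and fails at $z=u$. Along a segment, such an inequality changes its truth value at most once. Therefore
$$E(u,z)\,E(z,v)=E(u,v)\qquad\text{for every }z\text{ on the segment }[v,u].\tag{4}$$

Below, $|\cdot|$ is the Euclidean norm, which is $W$-invariant.

**Lemma 4.** *Let $u,v\in\mathbb R^d$ have types $\mu,\lambda$, and let $p\in P^{W_u\cap W_v}$. There is an operator $\gamma\colon F^\lambda\to F^\mu$ in $C$ such that*

1. *$\gamma(u,v)=p\,E(u,v)$;*
2. *if $(u',v')\in Wu\times Wv$ and $\gamma(u',v')\ne0$, then either $(u',v')\in W\cdot(u,v)$ or $|u'-v'|<|u-v|$.*

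*Proof. Step 1: $u$ and $v$ lie in a common closed Weyl chamber.* In this case we find $\gamma$ satisfying condition 1 whose matrix is supported on $W\cdot(u,v)$. Applying an element of $W$ to $(u,v,p)$, we may assume that $u$ and $v$ are both sorted.

Split the blocks of $\lambda$ into their intersections with the blocks of $\mu$, and multiply by $p$. Next slide the $t$-th bar from position $n_t(\lambda)$ to $n_t(\mu)$, for each $t$. No bar obstructs another if we first move those going left, starting with the leftmost, and then those going right, starting with the rightmost. Finally, merge to $\mu$. Let $\gamma$ be the composite.

The red crossings contribute the factors $\rho_{it}$ with $v_i<t\le u_i$. By (1), the merges contribute the factors $\zeta_{ij}$ with $v_i<v_j$ and $u_i=u_j$. As $u$ and $v$ are sorted, these are exactly the factors of $E(u,v)$. Thus
$$(\gamma f)_u=\sum_{w\in W_u/(W_u\cap W_v)}w\big(p\,E(u,v)\big)\,f_{wv}.$$
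This gives row $u$ of the matrix, and equivariance gives the other rows.

*Step 2: the general case.* By Step 1 we may assume $u\neq v$. Subdivide the segment from $v$ to $u$ by distinct points $v=z^0,z^1,\dots,z^n=u$, in this order, so that consecutive points lie in a common closed chamber. An element of $W$ fixing two points of a line fixes the whole line. So $W_{z^0}\cap W_{z^1}=W_u\cap W_v$.

Let $\gamma_k$ be the operator of Step 1 for the pair $(z^k,z^{k-1})$, with polynomial $p$ for $k=1$ and polynomial $1$ for $k>1$. Put $\gamma=\gamma_n\cdots\gamma_1$. Then
$$\gamma(u',v')=\sum\ \prod_{k=1}^n\gamma_k(\tilde z^k,\tilde z^{k-1}),$$
where the sum runs over the broken lines $v'=\tilde z^0,\dots,\tilde z^n=u'$ with $(\tilde z^k,\tilde z^{k-1})\in W\cdot(z^k,z^{k-1})$ for all $k$.

Every such broken line has total length $|u-v|$. By the triangle inequality, $|u'-v'|\le|u-v|$, with equality only if all its steps point in the same direction. In that case the broken line is determined by its first step, since the step lengths are prescribed. If the first step is the image under $w$ of the original first step, then $\tilde z^k=wz^k$ for all $k$. This proves condition 2.

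If moreover $(u',v')=(u,v)$, then $w$ fixes the segment pointwise. So only the original segment contributes to $\gamma(u,v)$. By (4), its contribution is $p\,E(u,v)$. ∎

**Proposition 5.** *$S=C(P,\zeta,\rho)$.*

*Proof.* Let $\phi\colon F^\lambda\to F^\mu$ be a nonzero element of $S$. Fix sorted points $\bar u$ and $v$ of types $\mu$ and $\lambda$, and consider the matrix of $\phi$ on $W\bar u\times Wv$.

By Proposition 3, the operator $h=\phi M_\lambda$ lies in $e(\mu^\circ)He(\lambda^\circ)$. It sends $f$ to $\sum_{w\in W}\phi(\bar u,wv)\,w(\zeta_\lambda f)$. By equivariance,
$$h_w=\phi(w^{-1}\bar u,v)\,\zeta_\lambda .\tag{5}$$

The distance $\delta(w)=|w^{-1}\bar u-v|$ is weakly increasing in the Bruhat order. Indeed, if $i<j$ and $w(i)<w(j)$, then
$$\delta\big(w\cdot(i\,j)\big)^2-\delta(w)^2=2\,(\bar u_{w(j)}-\bar u_{w(i)})(v_j-v_i)\ge0 .$$
So the maximum of $\delta$ on the support of $h$ is attained at a Bruhat-maximal element $w$ of that support. Put $u=w^{-1}\bar u$, so that $u_i=\bar u_{w(i)}$. By (5) and equivariance, $(u,v)$ is a pair at maximal distance in the support of the matrix of $\phi$.

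We claim that for $i<j$,
$$w(i)>w(j)\iff u_i\ge u_j\ \text{ or }\ v_i=v_j.\tag{6}$$
Since $\bar u$ is sorted, $w(i)>w(j)$ implies $u_i\ge u_j$, and $u_i>u_j$ implies $w(i)>w(j)$. Suppose now that $u_i=u_j$ or $v_i=v_j$. Then $((i\,j)u,v)\in W\cdot(u,v)$, so $w\cdot(i\,j)$ lies in the support of $h$, by (5). Maximality of $w$ forces $w(i)>w(j)$. This proves (6).

By (6), the inversions of $w$ are the pairs $i<j$ in a common block of $\lambda$, together with the pairs satisfying $v_i<v_j$ and $u_i\ge u_j$. The factors $\rho_{it}$ of $L_w$ are those with $v_i<t\le u_i$. Hence
$$L_w=\zeta_\lambda\,E(u,v).$$
Lemma 1 and (5) now give $\phi(u,v)=p\,E(u,v)$ with $p\in P$. Both $\phi(u,v)$ and $E(u,v)\neq0$ are fixed by $W_u\cap W_v$, so $p$ is too.

Subtract from $\phi$ the operator $\gamma\in C\subseteq S$ of Lemma 4. This removes the orbit $W\cdot(u,v)$ from the support, and otherwise changes only entries at strictly smaller distance. The set $W\bar u\times Wv$ is finite. Induction on the maximal distance, and then on the number of orbits attaining it, gives $\phi\in C$. ∎

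## 6. Proof of (a)

The maximal ideals of $P$ over $\mathfrak m$ correspond to the points $\mathbf b\in W\mathbf a$. So the $\mathfrak m$-adic completion of $P$ is $\prod_{\mathbf b}\mathbf k[[x_1-b_1,\dots,x_d-b_d]]$. The substitution
$$x_i=b_i(1-y_i)\qquad\text{on the }\mathbf b\text{-component}$$
identifies it $W$-equivariantly with the $\mathfrak m'$-adic completion $\prod_{\mathbf b}\mathbf k[[y_1,\dots,y_d]]$ of $P'$. Call this ring $\widehat P$.

Invariants are kernels, so by (F4) both $P^\lambda$ and $(P')^\lambda$ complete to $\widehat P^\lambda$. Likewise $Z$ and $Z'$ both complete to $\widehat Z=\widehat P^W$.

Since $H$ is finite over $Z$, (F4) gives $\widehat S=S\otimes_Z\widehat Z$. It also shows that the inclusion $S\subseteq\operatorname{End}_Z(\bigoplus P^\lambda)$ completes to an inclusion $\widehat S\subseteq\operatorname{End}_{\widehat Z}(\bigoplus\widehat P^\lambda)$. By Proposition 5, the image is generated over $\widehat Z$ by the elementary operators. The same argument applies to $A$ over $Z'$. Thus
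$$\widehat S=C(\widehat P,\zeta,\rho),\qquad\widehat A=C(\widehat P,\zeta',\rho'),$$
as algebras of operators on the same space.

On the $\mathbf b$-component we have
$$\begin{aligned}x_j-qx_i&=(b_j-qb_i)+qb_iy_i-b_jy_j&&=\text{unit}\cdot(y_i-y_j)^{[b_j=qb_i]},\\ x_i-x_j&=(b_i-b_j)-b_iy_i+b_jy_j&&=\text{unit}\cdot(y_i-y_j)^{[b_j=b_i]},\\ x_i-Q_t&=(b_i-Q_t)-b_iy_i&&=\text{unit}\cdot y_i^{[b_i=Q_t]}.\end{aligned}$$
Consequently,
$$\zeta_{ij}/\zeta'_{ij}\quad\text{and}\quad\rho_{it}/\rho'_{it}\quad\text{are units of }\widehat P.\tag{7}$$

The two algebras have the same multiplications, splits and leftward crossings. Their merges differ by precomposition with $\prod_{i\in I,\,j\in J}\zeta_{ij}/\zeta'_{ij}$. Their rightward crossings differ by precomposition with $\prod_{i\in I}\rho_{it}/\rho'_{it}$.

Each of these products is a unit, and is invariant under the Young subgroup of the source. So it is an invertible multiplication on that summand in both algebras. Hence $\widehat S=\widehat A$. ∎

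## 7. Proof of (b)

The algebra $R$ has a presentation of the same shape as $H$, with $P'$ in place of $P$ and $\psi_r$ in place of $T_r$ [MaS, §2.1]. There are three changes.

* In (H3), the square of the crossing is $\rho'_{it}$.
* In (H4), when the $t$-th bar lies between two black letters, the difference is $\sum_{\mathbf b}[b_i=b_{i+1}=Q_t]\,e_{\mathbf b}$.
* The relations involving only black letters are replaced by the KLR relations.

To state the KLR relations, index black crossings by black position. Put $\mathcal Q_{bb'}(y,z)=(y-z)^{[b'=qb]}(z-y)^{[b=qb']}$ for $b\ne b'$, and $\mathcal Q_{bb}=0$. The relations are $\psi_ie_{\mathbf b}=e_{s_i\mathbf b}\psi_i$ and the following, multiplied on the right by $e_{\mathbf b}$, where $f\in\mathbf k[y]$ and $\mathcal Q=\mathcal Q_{b_ib_{i+1}}$:
$$\psi_if-s_i(f)\psi_i=[b_i=b_{i+1}]\,\frac{f-s_i(f)}{y_i-y_{i+1}},\qquad\psi_i^2=\mathcal Q(y_i,y_{i+1}),$$
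$$\psi_i\psi_{i+1}\psi_i-\psi_{i+1}\psi_i\psi_{i+1}=[b_i=b_{i+2}]\,\frac{\mathcal Q(y_{i+2},y_{i+1})-\mathcal Q(y_i,y_{i+1})}{y_{i+2}-y_i}.$$
As for $A$, the ring $Z'$ is central, and $\widehat R$ is the $\mathfrak m'$-adic completion.

In the classical polynomial representation of the KLR algebra ([KL, §2.3], [Ro, §3.2]), with signs adapted to these relations, $\psi_i$ acts on $P'$ as
$$\tau'_i=\sum_{\mathbf b}e_{s_i\mathbf b}\,(1+s_i)\,\zeta'_{i,i+1}\,e_{\mathbf b}.$$
This differs from $(1+s_i)\,\zeta'_{i,i+1}$ by the element $\sum_{\mathbf b}[b_i\ne b_{i+1}]\,\zeta'_{i,i+1}e_{\mathbf b}$ of $P'$.

The table of §3, with $\tau',\rho'$ in place of $\tau,\rho$, defines an action of $R$ on $\bigoplus_cP'e(c)$. The check is the same as before, because $\tau'_i$ commutes with the $s_i$-invariant element $\rho'_{it}\rho'_{i+1,t}$, and
$$\tau'_i\,\rho'_{it}-\rho'_{i+1,t}\,\tau'_i=\sum_{\mathbf b}[b_i=b_{i+1}=Q_t]\,e_{\mathbf b}.$$

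This action is faithful by the proof of Lemma 1. The spanning argument is unchanged. Formula (3) holds with $\zeta',\rho'$ in place of $\zeta,\rho$, and its leading coefficient is nonzero in every component. Finally, the coefficients of an operator $\sum_w w\,h_w$ are unique, by (F1) applied to each pair of source and target components.

As in §6, both $\widehat H$ and $\widehat R$ are therefore algebras of operators on $\bigoplus_c\widehat Pe(c)$. The first is generated by $\widehat P$, the $e(c)$, the red crossings $1$ and $\rho_{it}$, and the operators $(1+s_i)\,\zeta_{i,i+1}\,e(c)$ for adjacent black letters of $c$. The second has the same generators with $\zeta',\rho'$ in place of $\zeta,\rho$. By (7), they coincide. ∎

On the summand with all bars at the left, this construction is the one for $\ell=0$. So the isomorphism (b) extends the level zero isomorphism, as in [MaS].
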